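\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand*{\F}{\mathcal{F}}
\newcommand*{\E}{\mathcal{E}}
\newcommand*{\G}{\mathcal{G}}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\Y}{\mathcal{Y}}
\newcommand*{\LL}{\mathcal{L}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\ex}{ex}

\title{The error term for set families with a forbidden tree poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $P$ be a poset of height $k$ whose Hasse diagram is a tree. Bukh showed
that a $P$-free family of subsets of $\{1,\dotsc,n\}$ exceeds the $k-1$ middle
levels by a factor of at most $1+O(1/n)$. We prove that the error term vanishes
for large $n$ if and only if $P$ has just one longest chain. If the longest
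chains are disjoint, we improve it to $O(1/n^2)$. For a class of trees that
includes all those with exactly two, disjoint, longest chains, we determine
its order.
\end{abstract}

\section*{Introduction}
A family $\F$ of subsets of $[n]=\{1,\dotsc,n\}$ \emph{contains} a finite poset
$P$ if some injection $P\to\F$ turns every relation $v<w$ into an inclusion.
Otherwise $\F$ is \emph{$P$-free}, and $\ex(P,n)$ stands for the largest size
of such a family. We write $H(P)$ for the Hasse diagram of $P$, regarded as a
graph, and $h(P)$ for the number of elements in a longest chain. Put
$N=\binom{n}{\lfloor n/2\rfloor}$, and let $\Sigma(n,m)$ be the total size of
the $m$ largest levels of $2^{[n]}$. A union of $h(P)-1$ levels is $P$-free, so
\[
\ex(P,n)=\Sigma(n,h(P)-1)+\Delta(P,n)\,N\qquad\text{with }\Delta(P,n)\geq 0.
\]

Erd\H{o}s \cite{Erd} proved that $\Delta(P,n)=0$ if $P$ is a chain. For a fork,
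which is one element below several incomparable ones, $\Delta(P,n)$ has order
$1/n$ by results of Katona and Tarj\'an \cite{KT} and De Bonis and Katona
\cite{DK}; see \cite{ZLZ} for recent work on the constant. Bukh \cite{Buk}
proved that $\Delta(P,n)=O(1/n)$ whenever $H(P)$ is a tree. His theorem has
since acquired induced \cite{BJ}, counting \cite{BGW,JLSY}, supersaturated and
random \cite{JLSY} versions, all of which concern the leading term. Exact
results are known for some special trees, such as the fans treated by Griggs
and Li \cite{GL}.

Here we find all the trees for which the error term can be deleted, and we find
its true order for many others. Let $H(P)$ be a tree and $k=h(P)$. Call a chain
of $k$ elements a \emph{spine}. Let $a(v)$ be the size of a longest chain with
top $v$, and let $k+1-b(v)$ be the size of a longest chain with bottom $v$. In
a copy of $P$ on $k$ levels, numbered $1,\dotsc,k$, the level of $v$ lies
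between $a(v)$ and $b(v)$. We have $a(v)=b(v)$ precisely when $v$ is on a
spine.

The path in $H(P)$ between two distinct tops of spines splits into monotone
pieces, $p_0>v_1<p_1>\dotsb>v_q<p_q$. Define its \emph{descent} to be
\begin{equation}\label{descent}
k-a(v_1)+\sum_{i=1}^{q-1}\bigl(b(p_i)-1-a(v_{i+1})\bigr).
\end{equation}
Let $d(P)$ be the least descent of such a path in $P$ or in the opposite poset.
Two spines cannot share both ends, so $d(P)$ is defined as soon as there are
two spines.

\begin{theorem}\label{main}
Let $P$ be a finite poset of height $k\geq2$ such that $H(P)$ is a tree.
\begin{enumerate}
\item[(a)] If $P$ has only one spine and $n$ is large, then
$\ex(P,n)=\Sigma(n,k-1)$, and every extremal family is a union of $k-1$ largest
levels. If $P$ has more than one spine, then $\Delta(P,n)=\Omega(n^{-d(P)})$.
\item[(b)] If the spines are pairwise disjoint, then $\Delta(P,n)=O(n^{-2})$.
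\item[(c)] Suppose that there are at least two spines, that they are pairwise
disjoint, and that each component left after deleting them from $H(P)$ is
adjacent to at most two of them. Then $\Delta(P,n)=\Theta(n^{-d(P)})$.
\end{enumerate}
\end{theorem}

Part (a) is a counterpart of the theorem of Simonovits \cite{Sim} on graphs
with a colour-critical edge. In part (c) every exponent $d\geq2$ occurs: take
disjoint chains $x_1<\dotsb<x_k$ and $y_1<\dotsb<y_k$ with $k>d$, and add the
relation $x_{k-d}<y_k$. It is natural to hope that
$\Delta(P,n)=\Theta(n^{-d(P)})$ for all trees with several spines.
Proposition~\ref{counter} shows that this is false even for disjoint spines, so
the last hypothesis of (c) cannot simply be dropped.

\section*{Proof idea}
This section is informal. Suppose first that $\F$ consists of the $k-1$ middle
levels and some extra sets just above them. If $P$ has one spine, a single
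extra set can serve as its top, and the rest of $P$ embeds greedily. If there
are several tops, they need extra sets that are close together, and
\eqref{descent} measures how close. Thus the extra sets may form a code.

The work lies in reaching this situation from an arbitrary family. As in
\cite{Buk}, we study maximal chains that meet $\F$ in at least $k$ sets. Such
chains contain every tree of height $k$ unless one of their $k$ sets
essentially determines another, and each such constraint costs a factor of $n$
in probability. When the spines are disjoint we can route $P$ around a
constraint, because the elements off the spines have one level to spare. This
gains enough over $1/n$ to force $\F$ close to the middle levels. An
isoperimetric inequality then shows that the sets missing from these levels are
far fewer than the sets lying below extra ones. The comparison holds however
few the extra sets are, which is why the answer in (a) is exact.

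\section*{Proof of Theorem~\ref{main}}
Put $m=k-1$ and $\Sigma=\Sigma(n,m)$. Throughout, $n$ is large and implicit
constants depend only on $P$. We write $S+x$ and $S-x$ for adding and removing
an element. We begin with the lower bound, for which we add a code to the
middle levels as in \cite{KT}.

\begin{lemma}\label{lower}
If $P$ has more than one spine, then $\Delta(P,n)=\Omega(n^{-d(P)})$.
\end{lemma}
\begin{proof}
By symmetry, assume that $d=d(P)$ is the descent of a path
$p_0>v_1<\dotsb<p_q$ in $P$. Graham and Sloane \cite{GS} proved that every
level of $2^{[n]}$ has a subfamily of density at least $(2n)^{-d}$ whose
distinct members satisfy $\abs{X\setminus X'}>d$. Add such a subfamily
immediately above the $m$ middle levels, and suppose that the result contains
$P$. Take the least $i\geq1$ for which $p_i$ is on level $b(p_i)$; it exists
because $p_q$ qualifies. Some $z\geq p_i$ is then on level $k$, and $z\neq p_0$
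because $H(P)$ is a tree. The images $X,X'$ of $p_0,z$ have
$\abs{X\setminus X'}$ at most the number of levels descended along the path
from $p_0$ to $p_i$. All terms of \eqref{descent} are nonnegative, so this
number is at most $d$, a contradiction.
\end{proof}

For functions $f,g$ on a set $\E$, write $f\Rightarrow g$ if the value of $f$
determines that of $g$ on $\E$. Call $\E$ \emph{homogeneous} for
$f_1,\dotsc,f_q$ if for every $M\in\E$, every $i$ and every set $U$ of at most
$t$ values there is $M'\in\E$ with
\[
f_i(M')=f_i(M),\qquad f_j(M')\notin U\ \text{ whenever }f_i\not\Rightarrow f_j.
\]
Here $t$ is a constant, sufficiently large in terms of $P$. The next lemma is a
weak form of F\"uredi's delta-system lemma \cite{Fur}.

\begin{lemma}\label{homog}
Given $q$ functions on a finite set $\E$, some homogeneous subset has size at
least $c\abs{\E}$, where $c=c(q,t)>0$.
\end{lemma}
\begin{proof}
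Call $(i,j)$ free if $f_i\not\Rightarrow f_j$ on $\E$, and use induction on the
number of free pairs. Repeatedly delete a fibre of some $f_i$ if there is a set
$U$ of at most $t$ values such that each remaining member of the fibre has
$f_j\in U$ for some free $(i,j)$. If half of $\E$ survives, we are done.
Otherwise take from each deleted fibre a part of relative size at least
$1/(qt)$ on which one such $f_j$ is constant, and unite the parts belonging to
the most popular pair $(i,j)$. On this union $f_i\Rightarrow f_j$, so the
induction hypothesis applies to it.
\end{proof}

From now on the spines are disjoint, and $\F_0$ is a $P$-free family with
$\abs{\F_0}\geq\Sigma$. It has no chain of $\abs{P}$ sets. Call a set
\emph{central} if its size is within $n^{2/3}$ of $n/2$. By Chernoff's bound at
most $e^{-n^{1/3}}N$ sets are not central. Let $\F$ consist of the central sets
of $\F_0$. Let $M$ be a uniformly random maximal chain of $2^{[n]}$, which we
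also view as an ordering of $[n]$. The sets in $M\cap\F$ are the
\emph{markers} of $M$, and $\ell$ is their number. Put
\[
\phi=\abs{\F_0\setminus\F}/N,\qquad \epsilon=\Pr[\ell>m],\qquad
\gamma=\Pr[\ell\neq m].
\]
We have
\begin{equation}\label{weight}
\Sigma-\phi N\leq\abs{\F}=\mathbb{E}\sum_{F\in M\cap\F}\binom{n}{\abs{F}}
\leq\Sigma+\abs{P}\epsilon N-\Pr[\ell<m]\,N/2,
\end{equation}
and consequently
\begin{equation}\label{basic}
\abs{\F_0}\leq\Sigma+O(\epsilon+\phi)N,\qquad\gamma=O(\epsilon+\phi).
\end{equation}

We shall often use the following observation. Let $F,F'$ be distinct comparable
central sets. Condition on $F\in M$ and on the part of $M$ on the side of $F$
away from $F'$. Then $F'\in M$ with probability $O(1/n)$, and with probability
$O(n^{-2})$ if the two sizes differ by at least two.

\begin{lemma}\label{rough}
We have $\epsilon=O(n^{-4/3})$.
\end{lemma}
\begin{proof}
Suppose that $\epsilon n^{4/3}\to\infty$ along some sequence of families. Then
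$\gamma=O(\epsilon)$. For a chain with $\ell\geq k$, let
$A_1\subset\dotsb\subset A_k$ be its lowest $k$ markers, and put
$T_i=A_{i-1}\cup(A_{i+1}\setminus A_i)$ for $1<i<k$. A \emph{class} is a set of
such chains that has probability $\Omega(\epsilon)$, is homogeneous for all the
$A_i$ and $T_i$, and on which $\ell$ and
$\{i:\abs{A_{i+1}\setminus A_i}=1\}$ are constant. By Lemma~\ref{homog}, every
set of such chains of probability $\Omega(\epsilon)$ contains a class.

Consider the relations $A_i\Rightarrow A_j$ with $i\neq j$ in a class. Call
such a relation upward if $i<j$, and downward otherwise. By the observation
above and the bound $\ell<\abs{P}$, each of the following would make the
probability of the class $O(n^{-2})$, and is therefore impossible:
\begin{itemize}
\item a relation between markers whose sizes differ by more than one;
\item two upward relations, or two downward relations;
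\item $A_i\Rightarrow A_{i+1}$ together with $A_{j+1}\Rightarrow A_j$, where
$j<i$.
\end{itemize}
Three cases remain.
\begin{enumerate}
\item[(I)] For some $c$, all the relations, if any, are between $A_{c-1}$ and
$A_c$.
\item[(II)] The relations are $A_{c-1}\Rightarrow A_c$ and
$A_{c+1}\Rightarrow A_c$.
\item[(III)] The relations are $A_i\Rightarrow A_{i+1}$ and
$A_{j+1}\Rightarrow A_j$, where $j\geq i+2$.
\end{enumerate}

We first replace a class $\E$ of type (III) by one of another type. For
$M\in\E$ write $A_{i+1}=A_i+x$ and $A_{j+1}=A_j+y$. Let $M^\circ$ be obtained
from $M$ by exchanging $x$ and $y$. For $i<c\leq j$, obtain $M_c$ by moving $x$
later and $y$ earlier, keeping the order of the other elements, so that the
chain passes through $A_c-x$, $A_c-x+y$ and $A_c+y$. We claim that for all but
an $o(1)$ fraction of $M\in\E$, each of these chains has exactly $m$ markers.

Given that $M$ passes through a central set $S$, its parts below and above $S$
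are independent. Hence there is an integer $\rho(S)$ which equals the number of
markers strictly below $S$, except with conditional probability at most
$\Pr[\ell\neq m\mid S\in M]$. Put $\rho=0$ below the central levels and
$\rho=m$ above them. Call a step from $S$ to $S+z$ \emph{irregular} unless
$\rho(S+z)=\rho(S)+1_{\F}(S)$. A maximal chain without irregular steps has
exactly $m$ markers. By a union bound over the central levels, a random chain
has an irregular step with probability $O(n^{2/3}\gamma)$.

Fix $c$, and consider the initial segment of $M_c$ ending at $A_c-x+y$. Reading
it upwards, we recognize $A_i$ as the $i$th marker, and so we learn $x$.
Restoring $x$, we recover $M$ up to its $c$th marker; the next element of the
segment is $y$, and the segment ends there. It follows that a maximal chain
begins with at most one such segment. To produce a given segment, $M$ must have
a prescribed initial part of the same length, and must also add the prescribed
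element $y$ immediately after its $j$th marker. This has $O(1/n)$ times the
probability that a random chain begins with the segment. So the chains $M\in\E$
whose segment has an irregular step have total probability
$O(n^{-1/3}\gamma)=o(\epsilon)$. The same argument applies to the initial
segment of $M^\circ$ ending at $A_j-x+y$, in which $y$ is read immediately
after $A_i$. As $\ell$ is constant on $\E$, we may also count markers from the
top. The symmetric argument then handles the part of $M_c$ above $A_c-x+y$ and
the part of $M^\circ$ above $A_i+y$. These parts cover all the steps, and the
claim follows.

If $M^\circ$ has only $m$ markers, then $A_c-x+y\notin\F$ for some $i<c\leq j$,
since $M$ has more. Replacing this set by $A_c$ in $M_c$ gives a chain
$\tilde M$ with exactly $k$ markers. Keep the chains with the most popular $c$
and the most popular position of $A_c$ among the markers of $\tilde M$. The
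reading procedure above shows that $M\mapsto\tilde M$ is injective. It also
shows that the step from $A_c-x$ to $A_c$, including the time at which it
occurs, is dictated by the earlier part of $\tilde M$. In a class formed from
the chains $\tilde M$, an upward relation at any other step would be a second
dictated step, giving probability $O(n^{-2})$. Symmetrically, a downward
relation can only lead from $A_c+y$ to $A_c$. This class is thus of type (I) or
(II).

In a class of type (II), $T_c$ determines no $A_l$. Indeed, otherwise it
determines either a marker $A_l$ with $\abs{l-c}\geq2$, or $A_c$ and with it
both $A_{c-1}=A_c\cap T_c$ and $A_{c+1}=A_c\cup T_c$. Replacing $A_c$ by $T_c$
then maps the chains of the class with $T_c=S$ injectively to an $O(n^{-2})$
fraction of the chains through $S$. Summing over central $S$ gives
$\epsilon=O(n^{-4/3})$, contrary to our assumption.

Finally, we embed $P$ using a class of type (I) or (II). Let $\iota(v)=a(v)+1$
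if $v$ is on no spine and $a(v)\geq c$, and let $\iota(v)=a(v)$ otherwise. Only
elements of spines have $\iota=c$. If an edge $v<w$ of $H(P)$ is in no spine
but $w$ is on one, then $a(w)\geq a(v)+2$. Hence every edge $v<w$ that is in no
spine satisfies
\begin{equation}\label{avoid}
\iota(v)<\iota(w),\qquad(\iota(v),\iota(w))\notin\{(c-1,c),(c,c+1)\}.
\end{equation}
Split $P$ into spines and single elements. We embed these pieces one at a time,
each joined to the earlier ones by one edge, sending every $v$ to a value of
$A_{\iota(v)}$.

Suppose that the edge joins an embedded element $A_i(M)$ to a new element of
index $j$. If the class is of type (II) and $\{i,j\}=\{c-1,c+1\}$, use
homogeneity to choose a chain with the same $T_c$ as $M$ and with all $A_l$
unused. The required inclusion holds because it passes through $T_c$. In all
other cases \eqref{avoid} shows that no $A_l$ is determined by both $A_i$ and
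$A_j$. Change the chain keeping $A_i$, so that all $A_l$ not determined by
$A_i$ are unused. Then change it keeping $A_j$, so that all $A_l$ are unused.
In either case the resulting chain accommodates the new piece. Thus $\F$
contains $P$, a contradiction.
\end{proof}

The next lemma rests on a consequence of the logarithmic Sobolev inequality of
Lee and Yau \cite{LY}. Let $n/4\leq r\leq3n/4$, and let $S,S'$ be a random pair
of $r$-sets with $\abs{S\setminus S'}=1$. A family of $r$-sets of density
$\alpha\leq1/2$ contains exactly one of $S,S'$ with probability
$\Omega(\alpha\log(1/\alpha)/n)$.

\begin{lemma}\label{stable}
There is a union $\LL$ of $m$ consecutive levels with $\abs{\LL}=\Sigma$ and
\[
\mu:=\sum_{F\in\F\triangle\LL}\binom{n}{\abs{F}}^{-1}=O(n\gamma/\log n).
\]
Moreover, there is $\G\subset\F\cap\LL$ with $\abs{\LL\setminus\G}=O(\mu N)$
such that each set of $\G$ is comparable with at least $\abs{P}$ sets of $\G$
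on every other level of $\LL$.
\end{lemma}
\begin{proof}
Write $M=(S_0,\dotsc,S_n)$ and $S_r'=S_{r-1}\cup(S_{r+1}\setminus S_r)$. If
exactly one of $S_r,S_r'$ is in $\F$, then $\ell\neq m$ for $M$ or for the
chain with $S_r'$ in place of $S_r$. For a given $M$ this happens for at most
$3\abs{P}$ values of $r$, because the sets $S'_r$ with $r$ of one parity form a
chain. So the probabilities of these events sum to at most $6\abs{P}\gamma$.
Let $\mu_r$ be the smaller of the densities of $\F$ and of its complement on
level $r$. By the Lee--Yau inequality, \eqref{basic} and Lemma~\ref{rough},
\[
\sum_r\mu_r\log(1/\mu_r)=O(n\gamma)=O(n^{-1/3}).
\]
Hence each $\mu_r$ is $O(n^{-1/3})$, and $\sum\mu_r=O(n\gamma/\log n)$.

Let $\LL$ be the union of the levels on which $\F$ has density above $1/2$.
Almost every chain avoids $\F\triangle\LL$ and has $\ell=m$, so there are $m$
such levels. If $\abs{\LL}<\Sigma$, then $\abs{\LL}\leq\Sigma-\Omega(N/n)$, and
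the expectation in \eqref{weight} is at most
$\Sigma+\abs{P}\epsilon N-\Omega(N/n)<\Sigma-\phi N$. So $\abs{\LL}=\Sigma$,
and the levels are consecutive.

To obtain $\G$ from $\F\cap\LL$, repeatedly delete a set having fewer than
$\abs{P}$ remaining neighbours on an adjacent level of $\LL$. Let $\lambda$ be
the expected size of $M\cap(\LL\setminus\G)$. Suppose that $M$ meets
$\LL\setminus\G$ but not $\LL\setminus\F$. Then it contains one of the few
neighbours that its first deleted set had at the time of deletion. Therefore
$\lambda/m\leq\mu+O(\lambda/n)$, which gives $\lambda=O(\mu)$.
\end{proof}

Let $r$ be the size of the sets on the top level of $\LL$. We are free to
\emph{reverse}, that is, to complement all sets and replace $P$ by its
opposite.

\begin{lemma}\label{bases}
Suppose that $\epsilon>0$ and $\epsilon\geq\phi$. Then $\mu=o(n\epsilon)$ and,
after reversing if necessary, $\Omega(n\epsilon N)$ sets of size $r$ have a
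proper superset in $\F$. If also $\epsilon\geq n^{-d}$ for a constant $d$, then
$\Omega(n\epsilon N)$ of them have either $\abs{P}$ proper supersets in $\F$,
or one of size at most $r+d$.
\end{lemma}
\begin{proof}
The bound on $\mu$ follows from \eqref{basic} and Lemma~\ref{stable}. A chain
with $\ell>m$ has a marker outside $\LL$, and we may assume that at least half
of these chains have one above $\LL$. Let $A_1\subset\dotsb\subset A_k$ now be
their highest $k$ markers, and pass to a homogeneous set $\E$ of probability
$\Omega(\epsilon)$. There is a relation $A_i\Rightarrow A_j$ with $i\neq j$,
for otherwise we could embed $P$ greedily, sending $v$ to a value of
$A_{a(v)}$. If $i>j$, exposing the chain downwards from $A_k\notin\LL$ shows
that $\E$ has probability $O(\mu/n)=o(\epsilon)$. So $i<j$. Likewise the chains
of $\E$ with $A_i\notin\LL$ have probability $O(\mu/n)$, and we discard them.

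Modify the remaining chains as follows. If $A_j$ is above $\LL$, do nothing.
Otherwise take the element $x$ that follows $A_i$, and postpone it so that it
becomes the $(r+1)$st element. This map is $O(1)$-to-one, and it preserves
$A_i$ and $A_k$. Given a resulting chain up to level $r$, there are at most $m$
candidates for $A_i$. Hence there are $O(1)$ candidates for $A_j$ in the first
case, and for $x\in A_j\setminus A_i$ in the second. So the resulting chains
have probability $\Omega(\epsilon)$, each has a marker above $\LL$, and they
form an $O(1/n)$ fraction of the chains through any given $r$-set. They must
therefore pass through $\Omega(n\epsilon N)$ different $r$-sets.

For the last assertion, first discard the chains whose $r$-set has fewer than
$\abs{P}$ proper supersets in $\F$, all of size above $r+d$. These chains have
probability $O(n^{-d-1})$.
\end{proof}

The last lemma lets us travel from one such $r$-set to another.

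\begin{lemma}\label{travel}
Fix $1\leq u\leq L$. Let $\B$ be a family of $r$-sets with
$n^u\abs{\B}/N\to\infty$, and let $\Y$ be a family of $o(\abs{\B})$ sets of
size at most $r$. Then there are $1\leq s\leq u$ and a nonempty set
$\mathcal S$ of sequences $(B,x_1,\dotsc,x_L)$, where $B\in\B$ and the $x_l$
are distinct elements of $B$, with the following properties. Write
$Z_j=B\setminus\{x_1,\dotsc,x_j\}$ for $0\leq j\leq L$.
\begin{enumerate}
\item[(i)] No $Z_j$ and no superset of $Z_{s-1}$ belongs to $\Y$.
\item[(ii)] Given a sequence in $\mathcal S$, an index $j$ and $U\subset[n]$
with $\abs{U}\leq t$, some sequence in $\mathcal S$ has the same $Z_j$ and has
$x_l\notin U$ for all $l>j$. If $j\geq s$, we can have $x_l\notin U$ for all
$l$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\deg Z$ count the sets of $\B$ containing $Z$. Choose $\omega\to\infty$ so
slowly that $\omega^uN=o(n^u\abs{\B})$ and $\omega^u\abs{\Y}=o(\abs{\B})$. Call
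a nonempty $D\subset B$ \emph{critical} for $B$ if
\[
\deg(B\setminus D)\geq\omega^{\abs{D}},\qquad
\deg\bigl((B\setminus D)+x\bigr)\leq\omega^{\abs{D}-1}\quad\text{for all }x\in D.
\]
Pick a sequence uniformly at random. With probability $1-o(1)$ we have
$\deg Z_u\geq\omega^u$. In that case a minimal nonempty subset of
$\{x_1,\dotsc,x_u\}$ satisfying the first inequality is critical. So for some
$s\leq u$ the set $\{x_1,\dotsc,x_s\}$ is critical with probability
$\Omega(1)$. Condition on $B,x_1,\dotsc,x_{s-1}$ and apply Jensen's inequality.
With probability $\Omega(1)$, all the sets $D_l=\{x_1,\dotsc,x_{s-1},x_l\}$
with $s\leq l\leq L$ are critical.

The probability that some $Z_j$ is in $\Y$ is $O(\abs{\Y}/\abs{\B})$. At most
$n^{s-1}\abs{\Y}$ sets of size $r-s+1$ have a superset in $\Y$. The probability
that $Z_{s-1}$ is one of them and has degree at most $\omega^{s-1}$ is thus
$O(\omega^{s-1}\abs{\Y}/\abs{\B})=o(1)$. Hence the sequences that satisfy (i)
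and have all $D_l$ critical have probability $\Omega(1)$. By Lemma~\ref{homog}
they include a set $\mathcal S$ of probability $\Omega(1)$ that is homogeneous
for all the $Z_j$ and $x_l$.

It remains to exclude $Z_j\Rightarrow x_l$ when $l>j$ or $j\geq s$. If $l>j$,
this relation would give $\mathcal S$ probability $O(1/n)$. Otherwise
$l,s\leq j$, and we put $D=D_{\max(l,s)}$, so that $x_l\in D$. Conditionally on
$B\setminus D$ and $Z_j$, the set $B$ is uniform among the sets of $\B$
containing $B\setminus D$. If the conditioning is compatible with $\mathcal S$,
there are at least $\omega^s$ of these, and at most $\omega^{s-1}$ contain the
element dictated by $Z_j$. So $\mathcal S$ would have probability at most
$1/\omega$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bounds are given by Lemma~\ref{lower}. For the upper bounds, form
$P'$ by contracting the top edge of every spine to one element, its
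\emph{head}. As the spines are disjoint, the heads are maximal in $P'$, and
every other element below the top of a spine has $a(v)<m$. Thus giving the
heads level $m$ and every other $v$ level $a(v)$ is strictly increasing on
$P'$. To find $P$ in $\F_0$, it suffices to embed $P'$ into $\G$ so that the
heads go to $r$-sets having distinct proper supersets in $\F_0$. By
Lemma~\ref{stable}, once levels are prescribed, an embedding of a subtree of
$H(P')$ into $\G$ extends greedily to all of $P'$.

Suppose that there is one spine. It is then enough to find an $r$-set in $\G$
with a proper superset in $\F_0$. If $\epsilon>0$ and $\epsilon\geq\phi$,
Lemma~\ref{bases} provides one, since $\abs{\LL\setminus\G}=o(n\epsilon N)$. If
$\phi>\epsilon$, then $\F_0$ has density at least $\phi e^{n^{1/3}}$ on some
non-central level, which we may assume is above $\LL$. Its shadow on level $r$
has at least the same density, while $\abs{\LL\setminus\G}=o(n\phi N)$, so
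again there is one. As $\F_0$ is $P$-free, we conclude that $\epsilon=\phi=0$.
Then $\gamma=\mu=0$ and $\F_0=\LL$, proving (a).

Put $d=2$ for (b) and $d=d(P)$ for (c). In the latter case $d\geq2$, since
disjointness gives $a(v_1)\leq k-2$ in \eqref{descent}. By \eqref{basic} we
need to show that $\epsilon=O(n^{-d})$. Suppose instead that
$\epsilon n^d\to\infty$ along a sequence of families. Apply Lemma~\ref{travel}
with $u=d-1$, $L=\max(u,m)$ and $\Y=\LL\setminus\G$, taking for $\B$ the family
in the last assertion of Lemma~\ref{bases}.

We shall embed all the heads into $\B$, starting from one of them and adding or
removing one element at a time. Whenever a head is sent to a set $B$ having a
proper superset in $\F$ of size at most $r+d$, we fix such a superset $X(B)$.
Call an element of $[n]$ \emph{fresh} if it has not yet been added or removed,
and lies in no $X(B)\setminus B$ fixed so far. Only $O(1)$ elements are not
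fresh, and all sets used so far agree on the fresh ones. By (ii), from a set
$Z_j$ we can step to a set $Z_{j+1}$ by removing a fresh element if $j<L$, and
to a set $Z_{j-1}$ by adding a fresh element if $j\geq s$. Each head after the
first will contain a freshly added element, so the sets $X(B)$ will be
distinct. The other heads have $\abs{P}$ proper supersets each, and can be
served last.

In (b) we have $s=1$, so fresh steps are available in both directions. We embed
$P'$ edge by edge, sending each element of level $i$ to a set $Z_{m-i}$. These
sets are distinct, and they lie in $\G$ by (i). This contradiction proves (b).

In (c), call two spines \emph{linked} if they are adjacent to each other or to
a common component. The links form a tree on the set of spines. On the path
between the tops of two linked spines, the inner peaks $p_1,\dotsc,p_{q-1}$ lie
in that component. So does everything above them, as the component is adjacent
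to no third spine. Change the level of each element $v$ at or above such a peak
to $b(v)-1$. The levels remain in $[m]$ and strictly increasing on $P'$. By
\eqref{descent}, the path between two linked heads now descends at least $u$
levels in total.

Send the first spine of $P'$ to the sets $Z_0,\dotsc,Z_{m-1}$ of any sequence
in $\mathcal S$. Suppose that a spine $C$ has been embedded in this form, and
that $C'$ is a new spine linked to it. Subdivide the path between their heads
into $2e$ steps of one level each, so that $e\geq u\geq s$. Let $g(\tau)$ be
its depth below level $m$ after $\tau$ steps. Say that its first $\alpha$ steps
descend $C$ and its last $\beta$ steps ascend $C'$. Let $g_0$ be the depth
function that descends from $0$ to $s$, alternates between $s$ and $s-1$ until
time $2e-s$, and then ascends to $0$. The function $g^*=\max(g,g_0)$ also
changes by $\pm1$ at each step.

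Construct sets $W_0,\dotsc,W_{2e}$, each $W_\tau$ of the form $Z_{g^*(\tau)}$,
as follows. Follow $C$ for $\alpha$ steps. Then take fresh steps until time
$2e-\max(\beta,s)$; this is possible because each ascent in this period starts
at depth at least $s$. The depth is now $\max(\beta,s)$. By (ii), some sequence
through the current set has all its $x_l$ fresh, and we follow it up to its
$Z_0$. This walk removes $e$ elements and adds $e$ elements, all distinct.

Now start again from $W_0$. Make the same removals in their order and the same
additions in their order, but interleave them according to $g$. Call the
resulting sets $V_\tau$. If $g(\tau)=g^*(\tau)$, then $V_\tau=W_\tau$.
Otherwise $g(\tau)\leq g_0(\tau)-2$, and $V_\tau$ contains both $W_\tau$ and
$W_{\tau+1}$. One of these has depth at most $s-1$, so $V_\tau$ contains a set
$Z_{s-1}$. In both cases $V_\tau\in\G$ by (i).

Send $C'$ to the sets $Z_0,\dotsc,Z_{m-1}$ of the last sequence, and the path
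to the corresponding sets $V_\tau$. The two assignments agree on the last
$\beta$ steps. Every step beyond $V_\alpha$, including the steps down the rest
of $C'$, uses its own fresh element, so all the new sets are distinct and
unused. In this way we embed all the spines and the paths between them. The
rest of $P'$ embeds greedily, and this contradiction proves (c).
\end{proof}

\section*{Concluding remarks}
A component adjacent to many spines can nearly halve the exponent. For
$p\geq5$, the following trees violate the conclusion of Theorem~\ref{main}(c).

\begin{proposition}\label{counter}
For every $p\geq2$ there is a poset $P$ with disjoint spines such that $H(P)$
is a tree, $d(P)=2p$, and $\Delta(P,n)=\Omega(n^{-p-4})$.
\end{proposition}
\begin{proof}
Put $\theta=1/(2p+6)$ and $K=2p+9$, and take $k$ with $\theta(k-2)\geq p+4$.
Let $Q$ be the tree with $k-1$ levels that grows upwards from a root, each
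non-maximal element having $(p+3)K$ children. For every maximal $y\in Q$ add a
new chain $x_1<\dotsb<x_k$ and the relation $x_{k-p}<y$. The new chains are the
spines of the resulting poset $P$. The least descent in $P$ is
$p+1+(p-1)=2p$, and all descents in the opposite poset are at least $k-1$.

Let $R$ be the size of the sets just above the $k-1$ middle levels. Put
$j=\lfloor n^{1-\theta}\rfloor$ and $\delta=n^{-p-4}$. Select each set $W$ of
size $R-j$ independently with probability $\delta/\binom{R}{j}$. Add to the
middle levels all $R$-sets containing a selected set; their expected number is
$(1-o(1))\delta N$. Say that a selected $W$ is \emph{near} $Z$ if
$\abs{W\setminus Z}\leq p+3$. If $\abs{Z}=R-\lambda$ with $0\leq\lambda<k$, the
expected number of sets near $Z$ is
\[
\delta\sum_{i=0}^{p+3}\binom{n-R+\lambda}{i}
\binom{R-\lambda}{j+i-\lambda}\Big/\binom{R}{j}=O(n^{-1/2-\theta\lambda}).
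\]
Delete every set that has at least $K$ sets near it, and every set on the two
lowest levels that has one. The expected number of deletions is $o(\delta N)$.
So some outcome leaves $\Sigma+\Omega(\delta N)$ sets.

Suppose that these contain $P$, with $v$ sent to $Z_v$. Each $v\in Q$ is on
level $a(v)$ or $a(v)+1$; call it raised in the latter case. We show by
downward induction that some selected $W$ has $\abs{W\setminus Z_v}\leq p+2$,
and that we can have $\abs{W\setminus Z_v}\leq p$ if $v$ is raised. For maximal
$v$, take $W$ inside the top set of its spine. If a child of $v$ is two levels
above $v$, then the child is raised and $v$ is not, and the child's $W$ works.
Otherwise the children are sets $Z_v+z$ with distinct $z$, they are raised
exactly when $v$ is, and their sets $W$ are near $Z_v$. The sets near $Z_v$
cover fewer than $(p+3)K$ elements outside $Z_v$. So for some child $z\notin W$,
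and this $W$ works for $v$. Thus the root has a set near it, although it lies
on one of the two lowest levels. This is a contradiction.
\end{proof}

For a general tree with several disjoint spines, we do not know where between
$n^{-d(P)}$ and $n^{-2}$ the truth lies. If two spines meet, then
Lemma~\ref{lower} shows that Bukh's bound is sharp when $d(P)=1$, but we have
not determined the order in the other cases. The method of Lemma~\ref{rough}
fails there for a concrete reason. Choose $i$ so that the two spines agree at
exactly one of the positions $i$ and $i+1$. Take $k$ consecutive levels, but on
the $i$th keep only the sets avoiding $1$, and on the next keep only those
containing $1$. This family is $P$-free and meets every maximal chain at least
$k-1$ times, yet it meets a $1/n$ fraction of them $k$ times. One must
therefore weigh such gains against the loss, also of order $1/n$, from using
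levels farther from the middle.

\end{document}
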